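# A phase-plane proof of the small-diffusion limit for optimal resources in the Fisher–KPP equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nadin determined the limit, as the diffusivity tends to zero, of the maximal penalised population in the one-dimensional logistic equation, and constructed periodic near-maximizers. We prove his theorem without optimality conditions and without any information about maximizers. The key step is one pointwise inequality in the phase plane. We also give short proofs of his two companion theorems, on the finiteness of the number of jumps and on exact periodicity. As by-products we improve the error term from $O(\sqrt\mu)$ to $O(\mu)$, bound the number of jumps by $C/\sqrt\mu$, and treat every positive price of the resource.

## 1. Introduction

Fix $\kappa,c>0$ and let $\mathcal A=\{m\in L^\infty(0,1):0\le m\le\kappa\}$. For $\mu>0$ and $m\in\mathcal A\setminus\{0\}$, let $\theta_{m,\mu}$ be the positive solution of
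$$-\mu\theta''=\theta(m-\theta)\ \text{ in }(0,1),\qquad \theta'(0)=\theta'(1)=0,$$
and put $\theta_{0,\mu}=0$. We maximize
$$F_\mu(m)=\int_0^1(\theta_{m,\mu}-cm).$$
The *crenels* are the resources $m_\ell=\kappa\mathbf 1_{[0,\ell]}$, $0\le\ell\le1$. Set
$$M(\mu)=\sup_{\mathcal A}F_\mu,\qquad G(\mu)=\max_{0\le \ell\le1}F_\mu(m_\ell),\qquad \lambda=\sup_{\mu>0}G(\mu).$$
It is classical that the supremum $M(\mu)$ is attained, but we shall not need this. The *$k$-symmetric function with pattern $g$* is $x\mapsto\tilde g(kx)$ on $(0,1)$, where $\tilde g$ is the even $2$-periodic extension of $g$.

### The theorems

The following are Theorems 1.3, 1.1 and 1.5 of Nadin [N]. The first is the main result, stated here in a slightly more explicit form.

**Theorem 1.** *Let $1<c<3$.*

*(a) $F_\mu(m)\le\lambda$ for all $\mu>0$ and $m\in\mathcal A$.*

*(b) $\lambda>0$, and the maximizers of $G$ form a nonempty compact subset of $(0,\infty)$. In particular there is a smallest one, $\bar\mu_{\inf}>0$.*

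*(c) Let $\bar\mu$ be any maximizer of $G$, for instance $\bar\mu_{\inf}$, and choose $\ell$ with $F_{\bar\mu}(m_\ell)=\lambda$. Then $0<\ell<1$. For $\mu>0$ let $k_\mu=\max\{1,\lfloor\sqrt{\bar\mu/\mu}\rfloor\}$, and let $\hat m_\mu$ be $k_\mu$-symmetric with pattern $m_\ell$. Then $\hat m_\mu$ has exactly $k_\mu$ jumps, and*
$$\lambda-2\kappa\sqrt{\mu/\bar\mu}\ \le\ F_\mu(\hat m_\mu)\ \le\ M(\mu)\ \le\ \lambda .$$
*Hence $F_\mu(\hat m_\mu)\ge M(\mu)-2\kappa\sqrt{\mu/\bar\mu_{\inf}}$, and $M(\mu)\to G(\bar\mu_{\inf})=\sup G$ as $\mu\to0$.*

**Theorem 2.** *Let $c>1$, and let $m$ maximize $F_\mu$, with $m\not\equiv0$ and $m\not\equiv\kappa$. Then $\theta_{m,\mu}'$ has finitely many zeros. Up to a null set, $m$ is a step function with values $0$ and $\kappa$. It has exactly one jump between any two consecutive zeros of $\theta_{m,\mu}'$, and no other jump. In particular $m\in BV(0,1)$.*

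**Theorem 3.** *Let $1<c<3$ and $\mu=\bar\mu/k^2$, where $\bar\mu$ maximizes $G$ and $k\geq1$ is an integer. Then every maximizer of $F_\mu$ is $K$-symmetric with pattern $m_\ell$ or $m_\ell(1-\cdot)$, for some $K\ge1$ and $\ell\in(0,1)$. If $G$ has a unique maximizer, then $K=k$.*

In [N] the jump count in Theorem 1 is written $\|\hat m_\mu\|_{BV}=k_\mu$, a crenel being given norm $1$. The mirror pattern in Theorem 3 is implicit there. It must be allowed, since it gives the same value of $F_\mu$.

### Previous work

For prescribed $\int m$, Mazari and Ruiz-Balet [MR] showed that the $BV$ norm of maximizers blows up as $\mu\to0$. Mazari, Nadin and Privat [MNP] proved the bang-bang property and a lower bound of order $\mu^{-1/2}$ on this norm. Bai, He and Li [BHL] proved that the supremum of $\int\theta/\int m$ is $3$.

The only proof of Theorem 1 that I know is Nadin's. He first obtains Theorem 2 from Pontryagin's principle and a case analysis of the critical points of $\theta$. He then selects the best monotone piece of a maximizer, repeats it, stretches it, and studies its length as $\mu\to0$. This second part takes eleven lemmas and uses asymptotic results from [BHL] and [MR].

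Two later papers are related. Heo and Lee [HL] show, for prescribed $\int m$, that a maximizer assumed to be $BV$ splits into crenels. They do so by deforming the phase curve so as to remove a pair of jumps. Ferreri, Mazari-Fouquer and Prunier [FMP] prove partial regularity of optimal sets in higher dimensions by blow-up analysis.

### What is new

* **Theorem 1** is proved directly, in Section 3. On a monotone piece of the solution we use the population level as the variable. The integrand of $F_\mu-\lambda$ is then increasing in the slope, and a crenel has the largest possible slope at every level. The geometry is that of [HL], but this pointwise comparison needs no deformation and applies to every measurable $m$. We use neither Theorem 2, nor an adjoint state, nor the results of [BHL] and [MR].
* **Theorem 2** is reduced to one observation: the maximum principle makes the Hamiltonian nonnegative. All switches are then transversal, and the case analysis disappears.
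* **Theorem 3** keeps Nadin's idea of identifying two adjoint states. A single uniqueness argument replaces his iterated reflections.

Section 6 gives three strengthenings. Two of them answer questions in [N, §5].

## 2. Preliminaries

We use the standard facts about the logistic equation [CC]. For $m\in\mathcal A\setminus\{0\}$ there is a unique positive solution $\theta\in W^{2,\infty}$. It lies above every positive subsolution, and $\theta<\kappa$ on $[0,1]$ unless $m\equiv\kappa$. By uniqueness, reflecting a solution gives the solution for the reflected resource. Thus, as in [MR, N],
$$F_\mu(m)=F_{k^2\mu}(g)\quad\text{if $m$ is $k$-symmetric with pattern $g$.}\tag{1}$$

**Rescaling.** Put $L=\mu^{-1/2}$ and $u(x)=\theta_{m,\mu}(x/L)$, and write $m$ also for the rescaled resource. Then
$$u''=u(u-m)\ \text{ in }(0,L),\qquad u'(0)=u'(L)=0,\tag{2}$$
and $F_\mu(m)$ is the mean of $u-cm$ over $[0,L]$. Dividing (2) by $u$ and integrating gives Lou's identity [L]:
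$$\int_0^L(u-m)=\int_0^L(u'/u)^2.\tag{3}$$

**Linearization.** The linearized operator $\mathcal L=-\frac{d^2}{dx^2}+2u-m$ satisfies
$$\mathcal L(uz)=-u^{-1}(u^2z')'+u^2z,\qquad\text{in particular}\quad\mathcal Lu=u^2.\tag{4}$$
So, with Neumann conditions, $\mathcal L$ is invertible and obeys the maximum principle. By the implicit function theorem, $\theta_{m,\mu}$ depends smoothly on $(m,\mu)\in L^2\times(0,\infty)$ near each point with $m\in\mathcal A\setminus\{0\}$. Also $\|\theta_{m,\mu}\|_2\le\|m\|_2$, because $\int\theta^2=\int m\theta$. Hence $F_\mu(m_\ell)$ is continuous in $(\mu,\ell)\in(0,\infty)\times[0,1]$.

Finally, the constants $0$ and $\kappa$ are crenels, so
$$\lambda\ge\lambda_0:=\max\{0,(1-c)\kappa\}.$$

## 3. Proof of Theorem 1

### Step 1. The upper bound (a)

We may assume $m\not\equiv0$ and $m\not\equiv\kappa$, so that $0<u<\kappa$. Put $w(t)=\lambda+(c-1)t$. Since $\lambda\ge\lambda_0$, we have $w\ge0$ on $[0,\kappa]$. By (3),
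$$L\,\big(F_\mu(m)-\lambda\big)=\int_0^L\Big[c\,(u'/u)^2-w(u)\Big]dx.\tag{5}$$
The integrand is bounded, and it is nonpositive where $u'=0$. It therefore suffices to show that each of the at most countably many components $I$ of $\{u'\ne0\}$ makes a nonpositive contribution.

Reflecting if necessary, suppose that $u$ increases on $I$, from $a$ to $b$. Let $v(t)>0$ be the value of $u'$ at the point of $I$ where $u=t$. The contribution of $I$ is
$$J(v)=\int_a^b\Big[\frac{c\,v(t)}{t^2}-\frac{w(t)}{v(t)}\Big]dt,$$
and *this integrand is increasing in $v$*.

Now $(u'^2)'=2u(u-m)u'$, and $u'$ vanishes at both ends of $I$. Integrate from the left end using $m\ge0$, and from the right end using $m\le\kappa$. This gives $v\le V$, where
$$V(t)=\Big(\min\Big\{\int_a^t2\tau^2\,d\tau,\ \int_t^b2\tau(\kappa-\tau)\,d\tau\Big\}\Big)^{1/2}.\tag{6}$$

*For any $0<a<b<\kappa$, the slope $V$ is realized by a crenel.* Indeed, the first integral in (6) increases from $0$ and the second decreases to $0$, so they cross at a single level $s\in(a,b)$. Their zeros at $a$ and $b$ are simple, so $T=\int_a^b dt/V$ is finite. Let $U:[0,T]\to[a,b]$ be the inverse of $t\mapsto\int_a^td\tau/V$. Then $U'=V(U)$ is continuous and vanishes at $0$ and $T$, and
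$$U''=U^2\ \text{ where }U<s,\qquad U''=U(U-\kappa)\ \text{ where }U>s.$$
So $U$ solves (2) on $[0,T]$ with resource $\kappa\mathbf 1_{\{U>s\}}$, which is a reflected and rescaled crenel $m_\ell$. Applying (5) to $U$, we obtain
$$J(v)\le J(V)=T\,\big(F_{1/T^2}(m_\ell)-\lambda\big)\le0,$$
by the definition of $\lambda$. This proves (a).

### Step 2. If $c<3$, then $\lambda>0$

We test a concentrated resource, as suggested by [BHL]. Fix $b\in(0,\kappa)$ so small that $\gamma:=\frac{c\kappa}{3(\kappa-b)}<1$. For $0<a<b$, take the solution $U$ above, with $m=\kappa\mathbf 1_{\{U>s\}}$. Since $V(t)\le\sqrt{2/3}\;t^{3/2}$,
$$\int_0^TU\ \ge\ \int_a^s\frac{t\,dt}{V(t)}\ \ge\ \sqrt{6s}-\sqrt{6a}.$$
On the interval $\{U>s\}$, the slope falls from $V(s)$ to $0$ at rate at least $s(\kappa-b)$. Hence
$$c\int_0^Tm\ \le\ \frac{c\kappa V(s)}{s(\kappa-b)}\ \le\ \gamma\sqrt{6s}.$$
Equating the two integrals in (6) gives $\kappa s^2=\kappa b^2-\frac23(b^3-a^3)\ge\kappa b^2/3$, so $s$ stays away from $0$ as $a\to0$. For small $a$, therefore,
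$$\int_0^T(U-cm)\ge(1-\gamma)\sqrt{6s}-\sqrt{6a}>0.$$
Thus $\lambda>0$. In particular $\lambda>\lambda_0$ when $1\le c<3$.

### Step 3. The supremum $\lambda$ is attained

Let $m=m_\ell$ with $0<\ell<1$. Then $u$ is first strictly concave and then strictly convex, so $u'<0$ in $(0,L)$. Put $r=u'/u$. By (6), $|u'|\le u^{3/2}$, and so
$$\int_0^Lr^2\,dx\le\int_0^\kappa t^{-1/2}\,dt=2\sqrt\kappa.\tag{7}$$
Also $r'=u-m-r^2\le\kappa$ and $r(L)=0$, so $-\kappa L\le r\le0$. By (3),
$$F_\mu(m_\ell)=(1-c)\kappa\ell+\frac1L\int_0^Lr^2\ \le\ \lambda_0+\min\{2\sqrt{\kappa\mu},\ \kappa^2/\mu\}.$$
The right side tends to $\lambda_0<\lambda$ as $\mu\to0$ or $\mu\to\infty$. Moreover $F_\mu(m_\ell)\le\lambda_0$ for $\ell\in\{0,1\}$. By continuity, $\{(\mu,\ell):F_\mu(m_\ell)=\lambda\}$ is a nonempty compact subset of $(0,\infty)\times(0,1)$. This proves (b), and the claim $0<\ell<1$ in (c).

### Step 4. The lower bound in (c)

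Write $k=k_\mu$, $\varepsilon=\sqrt{\mu/\bar\mu}$ and $\bar\theta=\theta_{m_\ell,\bar\mu}$. The function $\hat m_\mu$ has one jump in each of its $k$ cells, and no others.

If $\varepsilon>1$, then $\hat m_\mu=m_\ell$ and $F_\mu(m_\ell)\ge\lambda-\int_0^1\bar\theta\ge\lambda-\kappa$, which suffices.

If $\varepsilon\le1$, put $\rho=(k\varepsilon)^2$. Then $k^2\mu=\rho\bar\mu$, and $1-2\varepsilon\le\rho\le1$ because $1-\varepsilon<k\varepsilon\le1$. The function $\rho\bar\theta$ solves the equation with diffusivity $\rho\bar\mu$ and resource $\rho m_\ell\le m_\ell$. It is therefore a subsolution for the resource $m_\ell$, and $\theta_{m_\ell,\rho\bar\mu}\ge\rho\bar\theta$. (This is an integrated form of [N, Lemma 3.5].) By (1),
$$F_\mu(\hat m_\mu)=F_{\rho\bar\mu}(m_\ell)\ \ge\ \lambda-(1-\rho)\int_0^1\bar\theta\ \ge\ \lambda-2\kappa\varepsilon .$$
Together with (a), this proves (c). ∎

## 4. Proof of Theorem 2

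We work with (2), where $0<u<\kappa$. We first recall the first-order condition [DFLLY] and the Hamiltonian used in [N].

Let $p$ solve $\mathcal Lp=1$ with Neumann conditions, and put $\Phi=pu\in C^1[0,L]$. The derivative of $u$ with respect to $m$ in the direction $h$ is $\mathcal L^{-1}(uh)$. Since $\mathcal L$ is symmetric, the derivative of $\int(u-cm)$ is $\int(\Phi-c)h$. Maximality gives
$$m=\kappa\ \text{ a.e. on }\{\Phi>c\},\qquad m=0\ \text{ a.e. on }\{\Phi<c\}.\tag{8}$$
The Lipschitz function
$$H=p'u'+u(1-\Phi)+\kappa(\Phi-c)_+$$
is constant. Indeed, $\Phi'=0$ a.e. on $\{\Phi=c\}$, so by (8) the last term has derivative $m\Phi'$ a.e. Hence
$$H'=\big((2u-m)p-1\big)u'+p'u(u-m)+u'-(pu^2)'+m(pu)'=0.$$

Now let $a=\min u$. By (4), $\mathcal L(u/a^2)=u^2/a^2\ge1=\mathcal Lp$, so $p\le u/a^2$. At a minimum point of $u$ we thus have $u'=0$ and $\Phi\le1<c$. Evaluating $H$ there gives $H\ge0$, and therefore
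$$H+(c-1)u>0\quad\text{on }[0,L].\tag{9}$$
Wherever $\Phi=c$, we have $p=c/u>0$ and $p'u'=H+(c-1)u>0$. Consequently
$$u'\Phi'=u\,p'u'+p\,u'^2>0\quad\text{wherever }\Phi=c.\tag{10}$$

By (10), the zeros of $\Phi-c$ are simple, hence finite in number, and none is a zero of $u'$. By (8), $m$ is a step function that jumps between $0$ and $\kappa$ exactly at these points.

On an interval where $m$ is constant, $u''=u(u-m)$ has a strict sign, so $u'$ vanishes at most once. Thus $u'$ has finitely many zeros, and $m$ jumps at least once between consecutive ones. Between two consecutive zeros of $u'$, (10) forces all crossings of the level $c$ by $\Phi$ to have the same direction. So there is only one. ∎

## 5. Proof of Theorem 3

By (1) and Theorem 1(a), $M(\mu)=\lambda>\lambda_0$. So a maximizer $m$ is neither $0$ nor $\kappa$. By Theorem 2, the zeros of $u'$ cut $[0,L]$ into finitely many intervals, on each of which $u$ is the Neumann solution for a possibly reflected crenel. The mean of $u-cm$ is at most $\lambda$ on each interval and equals $\lambda$ on $[0,L]$. Hence it equals $\lambda$ on each.

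Let $[0,T]$ be the first interval. Extend $(m,u)|_{[0,T]}$ evenly and $2T$-periodically to a pair $(\tilde m,\tilde u)$ on $[0,nT]$, where $n$ is an integer with $nT\ge L$. The mean of $\tilde u-c\tilde m$ is $\lambda$, so by Theorem 1(a) $\tilde m$ is a maximizer on $[0,nT]$. Let $\tilde p$ be its adjoint state and $\tilde\Phi=\tilde p\tilde u$. Then (8) and (10) hold for both maximizers.

At their common jump $\xi\in(0,T)$ we have $p(\xi)=c/u(\xi)=\tilde p(\xi)$. By (4), $z=(p-\tilde p)/u$ satisfies
$$(u^2z')'=u^3z\ \text{ in }(0,\xi),\qquad z'(0)=z(\xi)=0.$$
Multiplying by $z$ and integrating gives $z=0$. So $(u,u',p,p')$ and $(\tilde u,\tilde u',\tilde p,\tilde p')$ agree on $[0,\xi]$.

Let $[0,x]\subset[0,L]$ be the largest interval on which they agree, and suppose $x<L$. The functions $\Phi-c$ and $\tilde\Phi-c$ have the same value and derivative at $x$, and by (10) these are not both zero. So just to the right of $x$, the resources $m$ and $\tilde m$ equal the same constant. Uniqueness for ordinary differential equations extends the agreement beyond $x$, a contradiction.

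Thus $u=\tilde u$ and $m=\tilde m$ on $[0,L]$. Since $u'(L)=0$ and $\tilde u'$ vanishes only at multiples of $T$, we have $L=KT$ for an integer $K$. This is the asserted symmetry. Finally, (1) gives $F_{K^2\mu}(m_\ell)=\lambda$, so $K^2\mu$ maximizes $G$. If that maximizer is unique, then $K=k$. ∎

## 6. Three strengthenings

**Proposition 4 (error term).** *In Theorem 1, $\lambda-F_\mu(\hat m_\mu)=O(\mu)$ as $\mu\to0$. Hence $M(\mu)=\lambda+O(\mu)$.*

*Proof.* The smooth function $\nu\mapsto F_\nu(m_\ell)$ has a maximum at $\bar\mu$, so its derivative vanishes there. By Step 4, $|k_\mu^2\mu-\bar\mu|\le2\sqrt{\mu\bar\mu}$ for $\mu\le\bar\mu$. Apply (1) and Taylor's formula. ∎

The next upper bound is left open in [N, §5]. The lower bound recovers, for $1<c<3$, the rate found in [MNP].

**Proposition 5 (number of jumps).** *In Theorem 2, the number $N$ of jumps of $m$ satisfies*
$$\frac{M(\mu)}{2\sqrt{\kappa\mu}}\ \le\ N\ \le\ \frac{3}{\log c}\sqrt{\frac\kappa\mu}.$$
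*So for $1<c<3$, every maximizer has $BV$ norm of exact order $\mu^{-1/2}$ as $\mu\to0$.*

*Proof.* The function $u$ has $N$ monotone pieces, and (7) holds on each. Hence (3) gives $LM(\mu)\le2N\sqrt\kappa$, which is the lower bound.

The maximum principle gives $p\ge u/\kappa^2>0$. So both $f=u$ and $f=p$ are positive and satisfy $f''\le2\kappa f$ with Neumann conditions. On a component of $\{f'>0\}$, the function $f'^2-2\kappa f^2$ starts negative and is nonincreasing. The components of $\{f'<0\}$ are handled by reflection. Thus $|f'/f|\le\sqrt{2\kappa}$, and $|(\log\Phi)'|\le3\sqrt\kappa$.

At the lowest point of a monotone piece of $u$, we have $u'=0$ and, by (10), $\Phi<c$. So $u(1-\Phi)=H\ge0$ there, that is, $\Phi\le1$. Since $\Phi$ reaches $c$ within the piece, its length is at least $(\log c)/(3\sqrt\kappa)$. Summing over the pieces gives the upper bound. ∎

The range $0<c\le1$ is also left open in [N].

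**Proposition 6 (all prices).** *For every $c>0$, Theorem 1(a) and Theorem 2 hold, and $M(\mu)\to\lambda$ as $\mu\to0$. Moreover:*

* *If $\lambda=\lambda_0$, then one of the constants $0$ and $\kappa$ is a maximizer for every $\mu$.*
* *If $\lambda>\lambda_0$, then Theorems 1 and 3 hold in full. This case includes all $c\in(c_0,3)$, for some $c_0<1$.*

*Proof.* Step 1 uses only $c>0$. This gives Theorem 1(a) and settles the case $\lambda=\lambda_0$.

In Section 4, the assumption $c>1$ served only to prove (9). Suppose $c\le1$ and let $b=\max u<\kappa$. Since $\mathcal L(u/b^2)\le1$, we have $p\ge u/b^2$. So $\Phi\ge1$ at a maximum point of $u$. If $c=1$, then by (3) $F_\mu$ is the mean of $(u'/u)^2$, so $u$ is not constant, and the strong maximum principle gives $\Phi>1$ at that point. In either case $\Phi>c$ there, and evaluating $H$ gives
$$H+(c-1)b=(\kappa-b)(\Phi-c)>0.$$
Since $(c-1)u\ge(c-1)b$, this proves (9), and hence Theorem 2.

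Steps 3 and 4 and Section 5 need no further assumption on $c$ than $\lambda>\lambda_0$. By Step 2 this holds for $1\le c<3$. It persists for $c$ slightly below $1$, because $\lambda_0$ and the value of a fixed crenel at a fixed diffusivity are continuous in $c$. ∎
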